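\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Qb}{\overline{Q}}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of the pattern, two-pattern and ratio limit theorems for
random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van der Hofstad and Kager proved that a cluster of size~$n$ in a finite-energy
random field on~$\Z^d$ carries linearly many copies of every pattern, and that
under a Markov property the counts of two patterns are nearly proportional.
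Both statements fail only with exponentially small probability. We obtain them,
under the same hypotheses, from the Azuma--Hoeffding inequality. The idea is to
cancel the exponential decay of the cluster-size distribution by a weight, and
to condition on the set of blocks visited by the cluster rather than on its
size. It is then enough to modify a single block. The strengthened two-pattern
theorem and the ratio limit theorems follow from the same estimate.
\end{abstract}

\section{Introduction and main results}
\label{sec:intro}

Let $d\geq2$ and $q\geq2$, put $S=\{0,\dots,q-1\}$, and let $\Prob$ be a
translation-invariant probability measure on~$S^{\Z^d}$. Sites in state~$1$ are
called \emph{occupied}, and sites in state~$0$ \emph{vacant}. Let $C$ be the
nearest-neighbour component of occupied sites that contains the origin, with
$C=\varnothing$ if the origin is not occupied. We set
\[
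  c_n=\Prob(|C|=n),\qquad p_n=\Prob(n\leq|C|<\infty),\qquad
  \Prob_n=\Prob(\,\cdot\mid |C|=n).
\]
Van der Hofstad and Kager~\cite{HK08} described the local configurations seen
on~$C$ under~$\Prob_n$. This paper gives simpler, self-contained proofs of their
results. We begin with the conditions on~$\Prob$, which are theirs.

\begin{definition}[Finite-energy property]
The field has \emph{finite energy} if, for some $h\in(0,1)$, every state has
conditional probability at least~$h$ at any site, given the states of all other
sites.
\end{definition}

\begin{definition}[Boundary-$1$ Markov property]
For finite $W\subset\Z^d$, let $N_W$ be the set of sites outside~$W$ with a
neighbour in~$W$. The field is \emph{boundary-$1$ Markov} if, for all such~$W$,
the configurations on $W$ and on $\Z^d\setminus(W\cup N_W)$ are independent
conditionally on $N_W$ being entirely occupied.
\end{definition}

\begin{definition}[Tails]
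The tail of~$|C|$ is \emph{exponential} if
\begin{equation}\label{exp}
  \lim_{n\to\infty}c_n^{1/n}=\lim_{n\to\infty}p_n^{1/n}=\mu\in(0,1].
\end{equation}
It is \emph{stretched exponential} with exponent $\beta\in(0,1)$ if
\begin{equation}\label{stretched}
  \lim_{n\to\infty}c_n^{1/n^\beta}=\lim_{n\to\infty}p_n^{1/n^\beta}=\nu\in(0,1).
\end{equation}
\end{definition}

Note that \eqref{stretched} implies \eqref{exp} with $\mu=1$. Examples of fields
with these properties, starting with site percolation, are discussed
in~\cite{HK08}.

\subsection{Pattern theorems}

Fix an integer $r\geq1$ and put
\[
  Q=\{0,\dots,r-1\}^d,\qquad \Qb=\{-1,\dots,r\}^d,\qquad
  \partial Q=\Qb\setminus Q.
\]
A subscript~$x$ denotes translation by~$x$. Since $d\geq2$, the shell
$\partial Q$ is connected. We use the grid $V=(r+2)\Z^d+(1,\dots,1)$. The
\emph{blocks} $\Qb_x$, $x\in V$, partition~$\Z^d$, and none of the cubes $Q_x$,
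$x\in V$, contains the origin.

\begin{definition}[Pattern]
A \emph{pattern} is an element $P$ of~$S^Q$. It \emph{occurs at $x$ on~$C$} if
the configuration on~$Q_x$ is the translate of~$P$ and $\partial Q_x\subset C$.
The number of $x\in V$ at which this happens is denoted by~$N_P$.
\end{definition}

The first theorem goes back to Kesten~\cite{Kest63} for self-avoiding walks and
to Madras~\cite{Madr99} for lattice clusters. This version, like all the
theorems and corollaries below, is from~\cite{HK08}.

\begin{theorem}[Pattern theorem]\label{thm:pattern}
Assume finite energy and~\eqref{exp}. For each pattern~$P$ there is an $a>0$
with
\[
  \limsup_{n\to\infty}\,\Prob_n(N_P\leq an)^{1/n}<1.
\]
\end{theorem}

Let $\Box P$ be the event that $Q$ carries~$P$ and $\partial Q$ is occupied. Let
$c_P$ be the number of sites of~$Q$ that are joined to~$\partial Q$ by an
occupied path on this event. Thus $|C\cap Q_x|=c_P$ whenever $P$ occurs at $x$
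on~$C$. For distinct patterns $P$ and~$P'$, define
\begin{equation}\label{gamma}
  \delta=c_{P'}-c_P,\qquad
  \gamma=\mu^{\delta}\,\frac{\Prob(\Box P)}{\Prob(\Box P')},\qquad
  D=N_P-\gamma N_{P'}.
\end{equation}
It is understood that $\Prob(\Box P')>0$, as is automatic under finite energy.
The central result of~\cite{HK08} is the following.

\begin{theorem}[Two-pattern theorem]\label{thm:two}
Assume the boundary-$1$ Markov property and~\eqref{exp}. For distinct patterns
$P,P'$ and every $\epsilon>0$,
\[
  \limsup_{n\to\infty}\,\Prob_n(|D|\geq\epsilon n)^{1/n}<1.
\]
\end{theorem}

Smaller deviations can be excluded in two situations. The finite-energy
hypothesis under which \cite{HK08} states this is not needed.

\begin{theorem}[Strengthened two-pattern theorem]\label{thm:strong}
In the setting of Theorem~\ref{thm:two}, suppose that either
\begin{enumerate}
\item[(i)] $c_P=c_{P'}$ and $\alpha>\frac12$, or
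\item[(ii)] \eqref{stretched} holds and $\alpha\geq\frac12(1+\beta)$.
\end{enumerate}
Then, for every $\epsilon>0$,
\[
  \limsup_{n\to\infty}\,\Prob_n(|D|\geq\epsilon n^\alpha)^{1/n^{2\alpha-1}}<1.
\]
\end{theorem}

The obstacle in these theorems is that a local modification usually leaves the
event $\{|C|=n\}$. In~\cite{HK08}, each of the three is proved by modifying many
cubes at once, counting images and preimages, applying Stirling's formula, and
tuning the number of modified cubes. We replace $\Prob_n$, at subexponential
cost, by a measure on a set of configurations that is closed under the
modifications. A change in one block then bounds one conditional expectation,
and the Azuma--Hoeffding inequality takes the place of all the counting.

Several ingredients are borrowed. The two local modifications are those
of~\cite{HK08}, which descend from \cite{Madr99} and~\cite{Kest63}. Exponential
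tilting is the usual way to compare canonical and grand canonical ensembles.
The view of patterns as the random contents of fixed slots is made explicit for
self-avoiding walks by Duminil-Copin, Glazman, Hammond and
Manolescu~\cite[Section~3]{DGHM16}. For Bernoulli site percolation,
Cerf~\cite[Section~15.2]{Cerf26} likewise works with the set of grid cubes
enclosed by~$C$. Our contribution is the choice of the measure~\eqref{M} below,
conditioned on the blocks that $C$ \emph{meets}. It handles every~$\mu$ in the
same way, and it covers Theorem~\ref{thm:pattern}, where no independence is
available.

\subsection{Ratio limit theorems}

Kesten's route from patterns to ratio limits was adapted to clusters
in~\cite{Madr99}, and Madras and Peters~\cite{MP26} have removed one of its
hypotheses. As observed in~\cite{HK08}, the two-pattern theorems give a more
direct route.

\begin{corollary}[Ratio limit theorem]\label{cor:ratio}
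Assume finite energy, the boundary-$1$ Markov property and~\eqref{exp}. Then
$c_{n+1}/c_n\to\mu$ and $p_{n+1}/p_n\to\mu$.
\end{corollary}

\begin{corollary}[Strengthened ratio limit theorem]\label{cor:strong}
If in addition \eqref{stretched} holds, then
\[
  c_{n+1}/c_n=1+o\bigl(n^{-(1-\beta)/2}\bigr).
\]
In particular, $c_{n+\lfloor xn^\alpha\rfloor}/c_n\to1$ whenever $x>0$ and
$0<\alpha\leq(1-\beta)/2$.
\end{corollary}

For percolation, a related strengthening that does not
assume~\eqref{stretched} is given in \cite[Theorem~15.8]{Cerf26}.

\subsection{Consequences for maximal clusters}

Let $c_n^*$ be the probability that $|C|=n$ and the origin is the
lexicographically least site of~$C$, and let $p_n^*=\sum_{m\geq n}c_m^*$.

\begin{corollary}\label{cor:le}
Under the hypotheses of Corollary~\ref{cor:ratio}, both $c^*_{n+1}/c^*_n$ and
$p^*_{n+1}/p^*_n$ tend to~$\mu$.
\end{corollary}

The Gumbel laws for maximal clusters in~\cite{HK08} are obtained by inserting
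this corollary into theorems of van der Hofstad and Redig~\cite{HR06}. We have
nothing to add to that step.

\subsection{Notation and tools used in the proofs}
\label{ssec:tools}

Let $K=(r+2)^d$ be the volume of a block, and put
\[
  X=\{x\in V:\Qb_x\cap C\neq\varnothing\},\qquad\text{so that}\qquad
  |X|\leq|C|\leq K|X|.
\]
The \emph{label} $\xi_x$ of $x\in V$ is the pattern occurring at~$x$ if
$\partial Q_x\subset C$, and a dummy symbol otherwise. Then
$N_P=\sum_{x\in X}\ind\{\xi_x=P\}$.

Fix $n$ large enough that $c_n>0$. On the event $\{1\leq|X|\leq n\}$ we have
$|C|\leq Kn$, so the blocks meeting~$C$ and all their neighbouring sites lie in
a deterministic finite box~$\Lambda$. We therefore regard configurations as
elements $\omega\in S^\Lambda$, and write $\Prob(\omega)$ for the probability of
the corresponding cylinder. Let $\Omega_n$ be the finite set of configurations
with $1\leq|X|\leq n$. Define a probability measure on it by
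\begin{equation}\label{M}
  \M_n(\omega)=Z_n^{-1}\,\mu^{-|C(\omega)|}\,\Prob(\omega),
  \qquad\omega\in\Omega_n,
\end{equation}
where $Z_n$ is the normalising constant. The event $\{|C|=n\}$ is contained
in~$\Omega_n$, and the weight $\mu^{-|C|}$ is constant on it. Also
$\mu^{-m}c_m=e^{o(m)}$ by~\eqref{exp}. Hence
\begin{equation}\label{transfer}
  \Prob_n=\M_n(\,\cdot\mid|C|=n),\qquad
  \M_n(|C|=n)\geq\frac{\mu^{-n}c_n}{\sum_{m=1}^{Kn}\mu^{-m}c_m}=e^{-o(n)}.
\end{equation}
Thus an event that is exponentially unlikely under~$\M_n$ is also exponentially
unlikely under~$\Prob_n$. The only other tool is the following classical
inequality~\cite{Azum67,Hoef63}.

\begin{lemma}[Azuma--Hoeffding]\label{lem:azuma}
Let $f_1,\dots,f_k$, with $k\leq n$, be random variables such that $|f_i|\leq b$
and $\E[f_i\mid f_1,\dots,f_{i-1}]\leq0$. For $t>0$, the probability that
$\sum_if_i\geq t$ is at most $e^{-t^2/(2b^2n)}$.
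\end{lemma}

\begin{proof}
For $s>0$, convexity gives $e^{sf_i}\leq\cosh(sb)+(f_i/b)\sinh(sb)$. The
conditional mean of $e^{sf_i}$ is therefore at most
$\cosh(sb)\leq e^{s^2b^2/2}$, and $\E e^{s\sum_if_i}\leq e^{ns^2b^2/2}$. Apply
Markov's inequality with $s=t/(b^2n)$.
\end{proof}

\section{Proof of the pattern theorem}
\label{sec:pattern}

We show that under~$\M_n$ each block visited by the cluster has a uniformly
positive chance of carrying~$P$, whatever the other labels are. The reason is
that $P$ can be inserted there at bounded cost, without changing~$X$.

\begin{proof}[Proof of Theorem~\ref{thm:pattern}]
Let $\omega\in\Omega_n$ have cluster~$C$, and let $x\in X(\omega)$. Form
$T\omega$ by writing $P$ into~$Q_x$, occupying~$\partial Q_x$, and vacating each
site outside $C\cup\Qb_x$ that has a neighbour in~$\Qb_x$. We claim that
\begin{equation}\label{sandwich}
  (C\setminus Q_x)\cup\partial Q_x\;\subset\;C(T\omega)\;\subset\;C\cup\Qb_x.
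\end{equation}
The set on the left is occupied in~$T\omega$ and contains the origin. It is
connected, because $C$ meets~$\partial Q_x$ and any passage of a path
through~$Q_x$ can be rerouted along~$\partial Q_x$. For the second inclusion,
consider a site outside $C\cup\Qb_x$ that is adjacent to this set. If it is
adjacent to~$\Qb_x$, it has been vacated. Otherwise it is adjacent to~$C$, so it
was not occupied, and it has not been changed. This proves~\eqref{sandwich}.

The altered sites outside~$\Qb_x$ are adjacent to~$\Qb_x$, so they lie in no
cube~$Q_y$ with $y\in V$. Together with~\eqref{sandwich}, this shows that $T$
sets $\xi_x=P$ and preserves $X$ and all other labels.

The map $T$ acts within a fixed set of at most $L=(r+4)^d$ sites. It is
therefore at most $q^L$-to-one, and finite energy gives
$\Prob(T\omega)\geq h^L\Prob(\omega)$. By~\eqref{sandwich} it removes at most
$L$ sites from the cluster, so $\M_n(T\omega)\geq(h\mu)^L\M_n(\omega)$. Now let
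$E$ be an event that prescribes the set $X\ni x$ and all labels other
than~$\xi_x$. Since $T$ maps $E$ into $E\cap\{\xi_x=P\}$,
\[
  \M_n(E,\ \xi_x=P)\geq\eta\,\M_n(E),\qquad\text{where }\eta=(h\mu/q)^L.
\]
Conditionally on~$X$, Lemma~\ref{lem:azuma} thus applies with $b=1$ to the
variables $\eta-\ind\{\xi_x=P\}$, $x\in X$, in any order. It yields
\[
  \M_n(\eta|X|-N_P\geq t)\leq e^{-t^2/(2n)}.
\]
Take $a=\eta/(2K)$. If $|C|=n$ and $N_P\leq an$, then $|X|\geq n/K$ and so
$\eta|X|-N_P\geq an$. By~\eqref{transfer},
$\Prob_n(N_P\leq an)\leq e^{-a^2n/2+o(n)}$.
\end{proof}

\section{Proofs of the two-pattern theorems}
\label{sec:two}

This section does not depend on Section~\ref{sec:pattern}. We show that
under~$\M_n$ the label $P$ is exactly $\gamma$ times as likely as the
label~$P'$, which makes $D$ a sum of martingale differences.

Let $\omega\in\Omega_n$ have $\xi_x=P$, and let $\omega'$ be the result of
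replacing $P$ by $P'$ in~$Q_x$. We call this the \emph{swap} at~$x$. The origin
is outside~$Q_x$, and occupied paths can go around~$Q_x$ along~$\partial Q_x$,
so $C\setminus Q_x$ does not depend on the contents of~$Q_x$. Hence the swap is
a bijection from $\{\xi_x=P\}$ onto $\{\xi_x=P'\}$. It preserves $X$ and all
other labels, and it adds $\delta$ to~$|C|$.

Let $\pi$ be the law of the configuration on~$Q$ given that $N_Q$ is occupied.
As $N_Q\subset\partial Q$, the boundary-$1$ Markov property gives
\[
  \Prob(\omega)=\pi(P)\,\Prob(\omega_{\Lambda\setminus Q_x}),\qquad
  \Prob(\Box P)=\pi(P)\,\Prob(\partial Q\text{ is occupied}),
\]
and likewise for $\omega'$ and~$P'$. From \eqref{gamma} and~\eqref{M} we obtain
\begin{equation}\label{swap}
  \M_n(\omega)=\gamma\,\M_n(\omega').
\end{equation}
Call $G\subset\Omega_n$ \emph{invariant} if $\omega\in G\iff\omega'\in G$ for
all such pairs and all~$x$. Put $b=1+\gamma$.

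\begin{lemma}\label{lem:main}
For invariant~$G$ and $t>0$,
\[
  \M_n(G,\ |D|\geq t)\leq 2e^{-t^2/(2b^2n)}\,\M_n(G).
\]
\end{lemma}

\begin{proof}
Write $D=\sum_{x\in X}f_x$ with $f_x=\ind\{\xi_x=P\}-\gamma\ind\{\xi_x=P'\}$.
Let $E$ be the event that $G$ occurs and that $X\ni x$ and all labels other
than~$\xi_x$ take prescribed values. The swap at~$x$ maps $E\cap\{\xi_x=P\}$
onto $E\cap\{\xi_x=P'\}$, so by~\eqref{swap} the mean of $f_x$ on~$E$ is zero.
Apply Lemma~\ref{lem:azuma} to $(f_x)_{x\in X}$ and to $(-f_x)_{x\in X}$,
conditionally on $G$ and~$X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Lemma~\ref{lem:main} with $G=\Omega_n$ and~\eqref{transfer} give
\[
  \Prob_n(|D|\geq\epsilon n)\leq e^{-\epsilon^2n/(2b^2)+o(n)}.\qedhere
\]
\end{proof}

For smaller deviations the factor $e^{o(n)}$ in~\eqref{transfer} is too
expensive. We reduce it by choosing a smaller invariant event.

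\begin{proof}[Proof of Theorem~\ref{thm:strong}]
(i) If $\delta=0$, then $G=\{|C|=n\}$ is itself invariant.
Lemma~\ref{lem:main} gives
$\Prob_n(|D|\geq\epsilon n^\alpha)\leq2e^{-\epsilon^2n^{2\alpha-1}/(2b^2)}$.

(ii) Here $\mu=1$. By (i) we may assume $\delta\neq0$. We may also assume
$\alpha\leq1$, since $|D|\leq bn$. A swap adds $\delta$ to~$|C|$ and subtracts
$b$ from~$D$, so it preserves
\[
  Y=|C|+\delta D/b.
\]
For $\theta\in(0,\frac12)$, consider the events
\[
  G=\{Y\geq(1-\theta)n\},\qquad B=\{|\delta D/b|>\theta n\}.
\]
The first is invariant, and $\M_n(B)\leq2e^{-\theta^2n/(2\delta^2)}$ by
Lemma~\ref{lem:main}. Outside~$B$, the event $\{|C|=n\}$ implies~$G$, and $G$
implies $|C|\geq m:=\lceil(1-2\theta)n\rceil$. Applying Lemma~\ref{lem:main}
to~$G$, we get
\[
  \M_n(|C|=n,\ |D|\geq t)\leq\M_n(B)
  +2e^{-t^2/(2b^2n)}\bigl[\M_n(B)+\M_n(|C|\geq m)\bigr].
\]
Divide by $\M_n(|C|=n)$ and take $t=\epsilon n^\alpha$. By~\eqref{transfer} and
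$\mu=1$, there is a $c=c(\theta)>0$ such that, for large~$n$,
\[
  \Prob_n(|D|\geq\epsilon n^\alpha)\leq
  e^{-cn}+2e^{-\epsilon^2n^{2\alpha-1}/(2b^2)}\,\frac{p_m}{c_n}.
\]
Put $\kappa=-\log\nu$. From \eqref{stretched} and
$(1-2\theta)^\beta\geq1-2\theta$ we have
$p_m/c_n\leq e^{(2\kappa\theta+o(1))n^\beta}$. Since $\beta\leq2\alpha-1\leq1$,
any $\theta$ with $2\kappa\theta<\epsilon^2/(2b^2)$ gives the claim.
\end{proof}

\section{Proofs of the ratio limit theorems}
\label{sec:ratio}

As in~\cite{HK08}, we compare the sizes $n$ and $n+1$ through one swap. We take
$r=1$, let $P$ be a vacant site, and let $P'$ be an occupied site. Then
$\delta=1$, and $0<\gamma<\infty$ by finite energy.

\begin{proof}[Proof of Corollaries \ref{cor:ratio}, \ref{cor:strong}
and~\ref{cor:le}]
By~\eqref{swap}, used in~$\Omega_{n+1}$, for all $x\in V$ and $j\geq0$,
\[
  \mu\,\Prob(|C|=n,\,N_{P'}=j,\,\xi_x=P)
  =\gamma\,\Prob(|C|=n+1,\,N_{P'}=j+1,\,\xi_x=P').
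\]
Divide by $\gamma(j+1)$ and sum over $x$ and~$j$. With $\E_n$ denoting
expectation under~$\Prob_n$, this gives Kesten's identity
\begin{equation}\label{kesten}
  \frac{c_{n+1}}{c_n}\,\Prob_{n+1}(N_{P'}\geq1)=\mu\,\E_n[R],
  \qquad R=\frac{N_P}{\gamma(N_{P'}+1)}.
\end{equation}
Set $\sigma=1$ for Corollary~\ref{cor:ratio} and $\sigma=(1+\beta)/2$ for
Corollary~\ref{cor:strong}. Let $a$ be the constant of
Theorem~\ref{thm:pattern} for~$P'$, and let $\epsilon>0$. By Theorems
\ref{thm:pattern}, \ref{thm:two} and~\ref{thm:strong}(ii), the event
$\{N_{P'}>an,\ |D|<\epsilon n^\sigma\}$ fails with $\Prob_n$-probability smaller
than any power of~$n$. On this event,
\[
  |R-1|=\frac{|D-\gamma|}{\gamma(N_{P'}+1)}
  \leq\frac{\epsilon n^\sigma+\gamma}{\gamma an},
\]
while always $0\leq R\leq n/\gamma$. As $\epsilon$ is arbitrary,
$\E_n[R]=1+o(n^{\sigma-1})$. The probability on the left of~\eqref{kesten} is
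exponentially close to~$1$, so
\[
  c_{n+1}/c_n=\mu+o(n^{\sigma-1}).
\]
This is the first assertion of both Corollary~\ref{cor:ratio} and
Corollary~\ref{cor:strong}. Multiplying $\lfloor xn^\alpha\rfloor$ consecutive
ratios gives the second assertion of Corollary~\ref{cor:strong}.

Next, for $\epsilon>0$ and large~$n$ we have $|c_{m+1}-\mu c_m|\leq\epsilon c_m$
for all $m\geq n$. Summing over~$m$ gives $|p_{n+1}-\mu p_n|\leq\epsilon p_n$,
which completes Corollary~\ref{cor:ratio}.

Finally, a connected set of $n$ sites has $n$ translates that contain the
origin. They are equally likely to be~$C$, and exactly one has the origin as its
least site. Thus $c_n^*=c_n/n$ and $c^*_{n+1}/c^*_n\to\mu$. The same summation
gives $p^*_{n+1}/p^*_n\to\mu$.
\end{proof}

\end{document}
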